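\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\cs}{cs}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\clD}{\mathcal{D}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clR}{\mathcal{R}}
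\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}

\begin{document}

\title[The symplectic formula for generalized Casson invariants]{A short proof of the symplectic formula for generalized Casson invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a closed $3$--manifold with a Heegaard splitting. Bai expressed the generalized Casson invariants in symplectic terms by identifying the equivariant spectral flow of the Chern--Simons Hessian with an equivariant Maslov index in the extended moduli space of the Heegaard surface. His argument combines a splitting theorem for spectral flow with an adiabatic limit. This article gives a proof that uses neither. We add a bounded term to the Hessian so that its kernel is described exactly by an ordinary differential equation, and conclude by monotonicity. The symplectic formula for the $\SU(3)$ Casson invariant follows.
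\end{abstract}

\maketitle

\section{Introduction}

The Casson invariant of an integer homology sphere is defined by intersecting the $\SU(2)$--character varieties of the two handlebodies of a Heegaard splitting. Taubes \cite{Tau90} showed that it also counts critical orbits of a perturbed Chern--Simons functional, with signs given by spectral flow. For larger structure groups the reducible orbits contribute correction terms, as they do in Walker's extension to rational homology spheres \cite{Wal92}. Boden--Herald \cite{BH98} found these terms for $\SU(3)$, and Bai--Zhang \cite{BZ20} found them for $\SU(n)$ using a spectral flow with values in the representation ring of the stabilizer. Bai \cite{Bai21} then translated this equivariant spectral flow into finite-dimensional symplectic geometry. The purpose of this article is to give a simpler proof of his result.

We first describe the statement. Let $G$ be a compact simply-connected Lie group, and let $Y$ be a closed oriented $3$--manifold with a Heegaard surface $\Sigma$. The extended moduli space of Jeffrey \cite{Jef94} and Huebschmann \cite{Hue95} contains a Hamiltonian $G$--manifold $M$ whose reduction is the character variety of $\Sigma$. The handlebodies define invariant Lagrangians $L_1,L_2\subset M$. A holonomy perturbation supported near $\Sigma$ determines an equivariant Hamiltonian diffeomorphism $\Phi$ of $M$. A disc $u$ joining two points of $\Phi(L_1)\cap L_2$ gives a path $B_t$ of connections on $Y$ with perturbed flat ends, and hence a path $K_{B_t}$ of extended Hessians. The following is \cite[Theorem 1.1]{Bai21}; a more general form is Theorem \ref{thm_main}.

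\begin{Theorem}\label{thm_intro}
Suppose that the disc $u$ is fixed by a closed subgroup $H\subset G$ and joins two non-degenerate intersection points. Then its equivariant Maslov index and the equivariant spectral flow agree in the representation ring of $H$:
\[
\mu^H(u)=\Sf_H(K_{B_t}).
\]
\end{Theorem}

The stabilizer is allowed to jump anywhere on the disc. Two details of the formulation in \cite{Bai21} need adjusting when the disc ends at the product connection $\theta$. The Maslov index has to be taken in the full tangent space of $M$, and the extra term in \cite[Theorem 5.19]{Bai21} requires a different endpoint convention from the one stated there. Remarks \ref{rem_reduced} and \ref{rem_endpoint} explain these points, and Corollary \ref{cor_theta} gives the formula in both conventions.

The proof in \cite{Bai21} has three stages. It adapts Nicolaescu's splitting theorem \cite{Nic95} to pass to a boundary value problem on $[0,1]\times\Sigma$, adapts the adiabatic limit of Dostoglou--Salamon \cite{DS94} to pass to harmonic forms on $\Sigma$, and compares harmonic forms with $TM$. We work on the closed manifold throughout, with one metric. Adding a bounded operator to $K_{B_t}$ for $0<t<1$ does not change the spectral flow, and we use this freedom to restore the gauge invariance that the Hessian loses away from critical points. The kernel then becomes a cohomology group, which we identify with the solution space of the differential equation defining the Maslov index (Proposition \ref{prop_kernel}). The identification persists when a spectral parameter is added, and this forces the two spectral flows to agree (Lemma \ref{lem_compare}). Reducible connections need no separate treatment, because we divide only by infinitesimal gauge transformations with zero average over a disc. The analytic input is Hodge and de Rham theory.

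As an application we recover \cite[Theorem 1.2]{Bai21}.

\begin{Theorem}\label{thm_SU3}
Let $Y$ be an integer homology sphere with a Heegaard splitting of genus at least $3$, and let $G=\SU(3)$. Suppose that $\Phi$ is generated by a sufficiently small invariant Hamiltonian and that $\Phi(L_1)$ meets $L_2$ non-degenerately. In each orbit of $\Phi(L_1)\cap L_2$ choose a point $p$ and a $\Stab(p)$--fixed disc $u_p$ from $[\theta]$ to $p$. When $\Stab(p)\cong\U(1)$, write $\mu^{\U(1)}(u_p)=\mu_t(u_p)[\bR]+\mu_n(u_p)[\bC]$, and choose a smooth disc $\hat u_p$ for the pair $(L_1,L_2)$ which starts at $[\theta]$ and is close to $u_p$. Then
\[
\lambda_{\SU(3)}(Y)=\sum_{[p]\ \mathrm{irr}}(-1)^{\mu(u_p)}
-\sum_{[p]\ \mathrm{red}}(-1)^{\mu_t(u_p)}\Big(\mu_n(u_p)-\frac{\omega(\hat u_p)}{2\pi^2}+1\Big).
\]
Here $\mu$ is the ordinary Maslov index, $\omega(\hat u_p)$ is the symplectic area, and the sums run over the orbits with central stabilizer and with stabilizer $\U(1)$ respectively.
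\end{Theorem}

Several ingredients have precedents. Computing an index around a rectangle with a monotone spectral parameter is a classical device, and monotone paths also appear in \cite{Nic95}; see \cite{IJW19} for an elementary account of spectral flow and the Maslov index in finite dimensions. The transport in Lemma \ref{lem_adapted} is a symplectic version of Kato's transport of moving subspaces \cite{Kat50}. Proposition \ref{prop_kernel} extends the comparison of kernels at a critical point in \cite[Proposition 5.3]{Bai21}. It can be viewed as an isotropic reduction of a quadratic form; compare \cite{Vit24}. For bundles without reducible flat connections, gauge-theoretic and symplectic gradings are compared in \cite{DS94,Dun13,DFL21}. Spectral flow starting at $\theta$ is computed for splittings along a torus in \cite{BHKK01}. None of these comparison theorems is used below.

\section{Preliminaries on $3$--dimensional gauge theory}

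This section fixes conventions and proves two elementary lemmas about spectral flow.

\subsection{Equivariant spectral flow}\label{subsec_sf}

Let $H$ be a compact Lie group with real representation ring $\clR(H)$. By a \emph{path} we mean a family $K_t$ of $H$--equivariant self-adjoint operators on a real Hilbert space whose resolvents are compact and norm continuous in $t$. Suppose that $-\kappa<0$ is not an eigenvalue of $K_t$ for any $t\in[t_1,t_2]$, and let $E_t$ be the sum of the eigenspaces with eigenvalues in $(-\kappa,0)$. The spectral flow over $[t_1,t_2]$ is $[E_{t_1}]-[E_{t_2}]$. In general $\Sf_H(K_t)\in\clR(H)$ is obtained by subdividing and adding.

Thus zero eigenvalues count as positive at both ends, as in \cite{BZ20,Bai21}. The spectral flow is additive, is invariant under homotopies with fixed ends, and vanishes if $\dim\ker K_t$ is constant.

\begin{Lemma}\label{lem_compare}
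Let $K_t$ and $D_t$ be paths, possibly on different Hilbert spaces. Let $P_t\ge0$ be a norm continuous family of bounded equivariant self-adjoint operators. Suppose that
\[
\ker(K_t+\lambda P_t)\cong\ker(D_t+\lambda)
\]
as representations of $H$, for all $t$ and all $\lambda\in\bR$. Then $\Sf_H(K_t)=\Sf_H(D_t)$.
\end{Lemma}

\begin{proof}
Fix $t$. The eigenvalues of $K_t+\lambda P_t$ are non-decreasing in $\lambda$, and by hypothesis they vanish only for a discrete set of $\lambda$. The spectral flow over $0\le\lambda\le\Lambda$ is therefore $\sum_{0<\lambda\le\Lambda}[\ker(K_t+\lambda P_t)]$. This is also the spectral flow of $D_t+\lambda$.

By additivity we may restrict to an interval $[t_1,t_2]$ on which $D_t+\Lambda$ is invertible for some fixed $\Lambda>0$. Then $K_t+\Lambda P_t$ is invertible there as well. Deform the side $\lambda=0$ of the rectangle $[t_1,t_2]\times[0,\Lambda]$ to the other three sides. The side $\lambda=\Lambda$ contributes zero for both families, and we have just seen that the other two contribute equally.
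\end{proof}

\subsection{The perturbed Hessian}

Write
\[
Y=Y_1\cup([0,1]\times\Sigma)\cup Y_2,
\]
where $Y_1,Y_2$ are handlebodies. The neck $[0,1]\times\Sigma$ has the product metric and orientation, and a dot denotes the derivative in its coordinate $s$. Fix a closed disc $\Delta\subset\Sigma$. Connections on the product $G$--bundle are regarded as $\frg$--valued $1$--forms, so that $\theta=0$.

Let $\Tr$ denote the negative of an invariant inner product on $\frg$; for $\SU(n)$ we take the trace form. The space $\clE=L^2(T^*\Sigma\otimes\frg)$ has the symplectic form
\[
\omega(a,a')=\int_\Sigma\Tr(a\wedge a')=(Ja,a')_{L^2},\qquad J=-*.
\]

The perturbations of \cite{Bai21} are the functions
\[
h_s(A)=\int_{-1}^1\beta(r)\,\varphi_s(\Hol_r(A))\,dr
\]
of a connection $A$ on $\Sigma$. Here $\Hol_r(A)\in G^k$ lists the holonomies around $\gamma_j(\cdot,r)$, for immersed annuli $\gamma_j:S^1\times(-1,1)\to\Sigma\setminus\Delta$ that agree near $\{0\}\times(-1,1)$. The function $\beta$ is a bump function of integral $1$, and $\varphi_s$ is a smooth family of conjugation-invariant functions vanishing for $s$ near $0$ and $1$.

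Define $X_s$ by $dh_s(A)a=\omega(a,X_s(A))$. We use the standard consequences of the formula for the derivative of holonomy (compare \cite[Section 3]{KM11}). The vector field $X_s$ is smooth and gauge equivariant, $X_s(A)$ vanishes near $\Delta$, and $d_AX_s(A)=0$. Its derivative $dX_s(A)$ is a bounded operator on $\clE$, continuous in $(s,A)$, and $J\,dX_s(A)$ is symmetric.

Let $B$ be a connection on $Y$ with no $ds$--component on the neck, and let $A=A_s$ be its restrictions to the slices. It is \emph{perturbed flat} if
\begin{equation}\label{eqn_flat}
B\text{ is flat on }Y_1\sqcup Y_2,\qquad F_{A_s}=0,\qquad \dot A_s=X_s(A_s).
\end{equation}
Write a $1$--form on the neck as $b=a+\psi\,ds$. Given a continuous family $Z=(Z_s)$ of bounded operators on $\clE$ with $JZ_s$ symmetric, put $R_Zb=JZ_sa$ on the neck and $R_Zb=0$ elsewhere. With $\nabla=\partial_s-Z_s$, we have on the neck
\begin{equation}\label{eqn_neck}
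(*d_B+R_Z)\,b=-J(\nabla a-d_A\psi)+(*d_Aa)\,ds.
\end{equation}

All our operators on $Y$ have the form
\[
K(e,T)(\xi,b)=(e^*b,\ e\xi+Tb),\qquad (\xi,b)\in L^2_1(\frg)\oplus L^2_1(T^*Y\otimes\frg),
\]
where $e-d$ is bounded on $L^2$, and $T-*d$ is bounded on $L^2$ and symmetric. They are self-adjoint with compact resolvent. Those commuting with a compact group $H$ of gauge transformations form an affine space, so the spectral flow between two of them is independent of the path. The \emph{extended Hessian} at $B$ is
\[
K_B=K(d_B,\ *d_B+R_{dX(A)}).
\]

We regard $e$ as defined on $L^2_1$, and $T$ as defined on $\clD=\{b\in L^2: db\in L^2\}$. By the Hodge decomposition $\clD=L^2_1+dL^2_1$, so $T$ is symmetric on $\clD$. An element $b\in\clD$ with $d^*b\in L^2$ lies in $L^2_1$.

\begin{Lemma}\label{lem_complex}
\begin{enumerate}
\item If $Te=0$, then $\ker K(e,T)\cong\ker e\oplus(\ker T/\im e)$, and every class in $\ker T/\im e$ has a representative in $L^2_1$.
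\item If $e_c$, $0\le c\le1$, is a continuous equivariant family and $T$ is a fixed equivariant operator with $Te_c=0$, then
\[
\Sf_H(K(e_c,T))=[\ker e_1]-[\ker e_0].
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The images of $e$ and $T$ are orthogonal, so the kernel is $\ker e\oplus(\ker T\cap\ker e^*)$. The image of $e$ is closed by Rellich's lemma. An element $b\in\ker T$ orthogonal to it has $d^*b\in L^2$, and so lies in $L^2_1$.

(2) A nonzero eigenvalue of $T$ is an eigenvalue of $K(e_0,T)$, so there is none in some interval $[-\kappa_0,\kappa_0]$. Suppose that $K(e_c,T)(\xi,b)=\nu(\xi,b)$ with $0<|\nu|\le\kappa_0$. Applying $T$ to $e_c\xi+Tb=\nu b$ gives $T(Tb)=\nu Tb$, so $Tb=0$. The eigenvalue equation is thus equivalent to $b=\nu^{-1}e_c\xi$ and $e_c^*e_c\xi=\nu^2\xi$.

Hence, for $\kappa\le\kappa_0$, the space $E_c$ in the definition of spectral flow has class $[E'_c]-[\ker e_c]$, where $E'_c$ is the spectral subspace of $e_c^*e_c$ for $[0,\kappa^2)$. The class $[E'_c]$ is constant on any interval where $-\kappa$ is not an eigenvalue of $K(e_c,T)$. The formula follows.
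\end{proof}

\section{The extended moduli space}

In this section we describe $TM$ as a symplectic reduction of $\clE$, and define the two objects compared in Theorem \ref{thm_intro}.

\subsection{Tangent spaces}

Choose a real $2$--form $\delta$ of integral $1$ supported in the interior of $\Delta$. Let $\alpha$ be a primitive of $\delta$ on a neighborhood of $\Delta$ which is the angular form near $\partial\Delta$. Consider the connections on $\Sigma$ that are flat outside $\Delta$ and equal to $\eta\alpha$ near $\Delta$ for some $\eta\in\frg$. Their quotient by the gauge transformations equal to $1$ near $\Delta$ is the extended moduli space.

Let $M$ be the subset $|\eta|<r_0$, with $r_0$ sufficiently small. By \cite{Jef94}, holonomy identifies $M$ with an invariant open subset of $G^{2g}$, where $g$ is the genus of $\Sigma$. The form $\omega$ descends to a symplectic form on $M$, and up to sign $\eta$ is the moment map. Its zero level is $M_0=\Hom(\pi_1\Sigma,G)$, and
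\begin{equation}\label{eqn_tangent}
T_{[A]}M=\frac{\{a\text{ smooth}:\ a\in\frg\,\alpha\text{ near }\Delta,\ d_Aa=0\text{ outside }\Delta\}}{\{d_A\phi:\ \phi=0\text{ near }\Delta\}}.
\end{equation}

The submanifolds $L_i=\Hom(\pi_1Y_i,G)\subset M_0$ are Lagrangian by Stokes' theorem and a dimension count (see \cite{MW12}). The flow of $X_s$ covers the Hamiltonian flow $\Phi_s$ of $h_s$ on $M$, which is equivariant and preserves $M_0$. Put $\Phi=\Phi_1$. By \eqref{eqn_flat}, taking the holonomy of $A_1$ identifies gauge orbits of perturbed flat connections with $G$--orbits in $\Phi(L_1)\cap L_2$.

For a function $\phi:\Sigma\to\frg$ write $\bar\phi=\int_\Sigma\phi\,\delta$. For a flat connection $A$ vanishing near $\Delta$, define
\[
\clF=\{\phi\in L^2_1(\Sigma;\frg):\bar\phi=0\},\qquad I_A=d_A\clF,\qquad C_A=\{a\in\clE: d_Aa\in\frg\,\delta\}.
\]

\begin{Lemma}\label{lem_tangent}
\begin{enumerate}
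\item The map $d_A:\clF\to\clE$ is injective with closed range, and $\omega(I_A,C_A)=0$. The natural map $T_{[A]}M\to C_A/I_A$ is a symplectic isomorphism.
\item Suppose that $A$ is the boundary value of a flat connection $B$ on $Y_i$. The boundary values of $d_B$--closed $1$--forms, either smooth or of class $L^2_1$, have image $T_{[A]}L_i$ in $C_A/I_A$. Such a form with boundary value $d_A\phi$, $\phi\in\clF$, equals $d_B\xi$ for an extension $\xi$ of $\phi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The range is closed by ellipticity. A parallel section is constant on $\Delta$, so it vanishes if its average does. If $d_Aa=\eta\delta$ and $\phi\in\clF$, then $\omega(d_A\phi,a)=-\Tr(\bar\phi\,\eta)=0$.

By the Hodge decomposition, such an $a$ is smooth modulo $\im d_A=I_A+d_A\frg$, hence modulo $I_A$. Take it smooth. Near $\Delta$ the closed form $a-\eta\alpha$ has a primitive of average zero. Extending this primitive to $\Sigma$ and subtracting its covariant derivative puts $a$ in the numerator of \eqref{eqn_tangent}. This proves surjectivity.

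If $d_A\phi\in I_A$ equals $\eta\alpha$ near $\Delta$, then $\eta\delta=d_Ad_A\phi=0$. So $\phi$ is constant near $\Delta$, and the constant is $\bar\phi=0$. This proves injectivity.

(2) A closed form on $\Sigma$ or $Y_i$ has a unique primitive on the universal cover with zero average over a fixed lift of $\Delta$. Its periods form a cocycle of the fundamental group with coefficients in $\frg$, which vanishes exactly when the primitive descends. By de Rham's theorem every cocycle comes from a smooth form. For a form vanishing near $\Delta$, the cocycle is the derivative of holonomy. Since $\pi_1Y_i$ is free, its cocycles make up $T_{[A]}L_i$, which gives the first assertion. The second follows because $\pi_1\Sigma\to\pi_1Y_i$ is onto.
\end{proof}

\subsection{Discs and paths of connections}

Let $H\subset G$ be closed. An \emph{$H$--fixed disc} from $p_0$ to $p_1$ is a continuous map $u:[0,1]^2\to M^H$ with
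\[
u(0,t)\in\Phi(L_1),\qquad u(1,t)\in L_2,\qquad u(s,0)=p_0,\qquad u(s,1)=p_1.
\]
Choose an equivariant symplectic trivialization of $u^*TM$ that is independent of $s$ for $t=0,1$. Let $(V,\omega_V)$ be its fiber, with an invariant compatible complex structure $J_V$. The tangent spaces of $\Phi(L_1)$ and $L_2$ give Lagrangians $\ell_1(t),\ell_2(t)\subset V$. Consider the path
\[
D_t=-J_V\frac{d}{ds}\quad\text{on}\quad\{w\in L^2_1([0,1];V):\ w(0)\in\ell_1(t),\ w(1)\in\ell_2(t)\}.
\]

\begin{Definition}\label{def_maslov}
The \emph{equivariant Maslov index} of $u$ is $\mu^H(u)=\Sf_H(D_t-\epsilon)$, where $\epsilon>0$ is sufficiently small.
\end{Definition}

This is the index of Cappell--Lee--Miller \cite{CLM94} applied to each isotypic component, as in \cite[Section 4.2]{Bai21}. It depends only on the homotopy class of $u$. Moving $\epsilon$ to zero gives
\begin{equation}\label{eqn_shift}
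\Sf_H(D_t)=\mu^H(u)+[\ker D_1]-[\ker D_0].
\end{equation}
For $i=0,1$ we have $\ker D_i=T_{p_i}\Phi(L_1)\cap T_{p_i}L_2$. Let $N(p_i)$ be the quotient of this space by $T_{p_i}\Orb(p_i)$. The point $p_i$ is \emph{non-degenerate} if $N(p_i)=0$.

\begin{remark}\label{rem_reduced}
In \cite[Definition 4.13]{Bai21} one first removes from $V$ a summand $T^*(\frg/\frh)$ which both Lagrangians meet in the orbit directions $\frg/\frh$. Whenever such a summand exists along the whole disc, it contributes a kernel of constant dimension, and the two definitions agree. It does not exist at $[\theta]$ when $Y$ is a homology sphere, the perturbation is small and $\frh\ne\frg$, because the Lagrangians are transverse there. Definition \ref{def_maslov} applies in all cases.
\end{remark}

\begin{Definition}
A smooth path $B_t$, $0\le t\le1$, of connections on $Y$ is \emph{admissible} for $H$ if:
\begin{enumerate}
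\item $B_t$ is flat on $Y_1\sqcup Y_2$, and on the neck it has no $ds$--component and has flat slices $A_{s,t}$;
\item $B_0$ and $B_1$ are perturbed flat;
\item every $B_t$ vanishes on a fixed neighborhood $U$ of $[0,1]\times\Delta$;
\item $H$ acts by gauge transformations that fix every $B_t$ and restrict on $U$ to the constant action.
\end{enumerate}
The \emph{disc of} $B_t$ is $u(s,t)=\Phi\,\Phi_s^{-1}[A_{s,t}]$.
\end{Definition}

The gauge transformations in (4) are independent of $s$ on the neck, by (1). The paths constructed in \cite[Section 5.4]{Bai21} are admissible, for a slightly smaller choice of $\Delta$, and $u$ is the disc used there.

In Theorem \ref{thm_intro}, $B_t$ may be any admissible path whose disc is homotopic to the given one. The next lemma shows that there always is one. It is not needed for the index computation in Section \ref{sec_index}.

\begin{Lemma}\label{lem_lift}
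Every $H$--fixed disc is homotopic, through $H$--fixed discs with the same ends, to the disc of an admissible path.
\end{Lemma}

\begin{proof}
We use two standard facts about the moment map. For small $r_0$, the downward gradient flow of $|\eta|^2$ retracts $M$ equivariantly onto $M_0$ (see \cite{Ler05}). By the local normal form \cite[Section 2]{SL91}, each $p\in M_0$ is the center of a $\Stab(p)$--equivariant chart in which $M_0$ is a cone.

By the first fact we may assume that $u$ lies in $M_0^H$. By the second, nearby points of $M_0^H$ are joined in $M_0^H$ by short smooth paths, and small smooth loops can be smoothly coned off. Do this on the edges and then the cells of a fine grid, using paths in the manifolds $\Phi(L_1)^H$ and $L_2^H$ along the boundary. Then reparametrize $s$ and $t$ to be stationary near the grid values. We obtain a smooth disc, independent of $s$ near $s=0,1$. It is uniformly close to $u$, hence homotopic to it, and we rename it $u$.

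Let $G'$ be the centralizer of $H$. Then $\Phi_s\Phi^{-1}u(s,t)$ is a smooth family in $\Hom(\pi_1\Sigma,G')$. As the square is contractible, it is the holonomy of a smooth family of flat connections $A_{s,t}$ on one $G'$--bundle, all vanishing in a fixed trivialization near $\Delta$. For $t=0,1$ the holonomies form Hamiltonian trajectories, so a family of gauge transformations trivial near $\Delta$ arranges $\dot A=X_s(A)$ there. These choices can be made independent of $s$ near $s=0,1$.

Extend $A_{0,t}$ and $A_{1,t}$ flatly over the handlebodies, and identify the resulting $G'$--bundles for different $t$, relative to the neck and to the flat trivializations near $[0,1]\times\Delta$. The group $H$ acts on the associated $G$--bundle and fixes the connections. Since $G$ is $2$--connected, the trivialization near $[0,1]\times\Delta$ extends to a trivialization of this bundle which is independent of $s$ on the neck. In it the path is admissible.
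\end{proof}

\section{The index correspondence}\label{sec_index}

This section proves the two theorems. Fix an admissible path $B_t$, its disc $u$, and a smooth trivialization of $u^*TM$ as above. All the constructions are $H$--equivariant. We omit the subscripts $s,t$ when they are clear.

\subsection{Transport along the neck}

The trivialization and the derivative of $\Phi\Phi_s^{-1}$ identify $V$ with $T_{[A_{s,t}]}M$. Choose representatives in \eqref{eqn_tangent} smoothly in $(s,t)$, and average over $H$. This gives equivariant linear maps $\sigma_{s,t}:V\to C_{A_{s,t}}$ with values in smooth forms. By Lemma \ref{lem_tangent},
\[
\iota:\clF\oplus V\to C_A,\qquad \iota(\phi,v)=d_A\phi+\sigma v,
\]
is an isomorphism, and it pulls $\omega$ back to the constant form $0\oplus\omega_V$. Define $\tau:\clE\to V$ by $\omega_V(\tau a,v)=\omega(a,\sigma v)$. Then
\begin{equation}\label{eqn_tau}
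\tau\iota(\phi,v)=v,\qquad \tau^*=-J\sigma J_V.
\end{equation}

Call an equivariant family $Z=(Z_s)$ as in \eqref{eqn_neck} \emph{adapted at $t$} if $\nabla=\partial_s-Z_s$ satisfies
\begin{equation}\label{eqn_adapted}
\nabla(d_A\phi)=0,\qquad \nabla(\sigma v)\in I_A
\end{equation}
for all $\phi\in\clF$ and $v\in V$ independent of $s$. This is a convex condition on $Z$.

\begin{Lemma}\label{lem_adapted}
There are adapted families depending continuously on $t$. For $t=0,1$, the family $Z_s=dX_s(A_{s,t})$ is adapted.
\end{Lemma}

\begin{proof}
Let $Q$ be the orthogonal projection of $\clE$ onto $C_A$, and put $S=J\dot\iota\,\iota^{-1}Q$. Both are norm continuous in $(s,t)$, since $\iota$ is a smooth family of injective operators with closed range. Differentiating the constant $\omega(\iota y,\iota y')$ shows that $\omega(\dot\iota y,\iota y')$ is symmetric in $y,y'$. In other words $QS$ is symmetric. Define $Z$ by
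\[
JZ=S+S^*-QS=S+S^*(1-Q).
\]
The first expression is symmetric. The second gives $Z\iota=\dot\iota$, which implies \eqref{eqn_adapted}.

Now let $t=0$ or $1$. Gauge equivariance of $X_s$ gives
\begin{equation}\label{eqn_equivariance}
dX_s(A)\,d_A\phi=[X_s(A),\phi]=[\dot A,\phi]\qquad\text{for all }\phi\in L^2_1(\Sigma;\frg),
\end{equation}
and hence the first condition. The equation $\nabla a=0$ is the linearized flow of $X_s$, so it covers $d\Phi_s$. As our trivialization is independent of $s$, the solution with $a(0)=\sigma_0v$ represents the same tangent vector as $\sigma_sv$ for every $s$. Thus $\sigma v-a=d_A\phi(s)$ with $\phi(s)\in\clF$, and $\nabla(\sigma v)=d_A\dot\phi\in I_A$.
\end{proof}

Reparametrize $t$ so that all the data are constant near $t=0,1$. By convexity we can then fix a continuous adapted family $Z_{s,t}$ which equals $dX_s(A_{s,t})$ for $t=0,1$.

\subsection{A modified Hessian}

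Choose a cutoff function $\chi$ supported in $U$ and equal to $1$ on $[0,1]\times\Delta$. We regard a path $x\in L^2_1([0,1];\frg)$ as a function on $Y$ that is constant on each handlebody. Since $B=B_t$ vanishes on $U$, the form $d_B(\chi x)=d(\chi x)$ is $d_B$--closed.

For a function $\xi$ on $Y$, averaging on each slice gives a path $\bar\xi$, and we put $m(\xi)=\int_0^1\bar\xi\,ds$. For a $1$--form $b$ with $ds$--component $\psi$ on the neck, let $x_b$ be the primitive of $\bar\psi$ with $\int_0^1x_b\,ds=0$. Define
\[
e\xi=d_B\big(\xi-\chi\,m(\xi)\big),\qquad \Pi b=b-d(\chi x_b).
\]
Then $\Pi$ is an $L^2$--bounded projection onto the forms with $\bar\psi=0$, and
\begin{equation}\label{eqn_identities}
\ker e=\chi\frg,\qquad b-\Pi b=e(\chi x_b),\qquad \Pi e\xi=d_B(\xi-\chi\bar\xi).
\end{equation}
The first identity holds because a parallel section with $m=0$ vanishes, the second because $m(\chi x_b)=0$, and the third because $x_{e\xi}=\bar\xi-m(\xi)$.

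Let $Wb\in L^2([0,1];V)$ be the result of applying $\tau$ to the restriction of $\Pi b$ to each slice. For $\lambda\in\bR$ put
\[
T_\lambda=*d_B+\Pi^*R_Z\Pi+\lambda W^*W.
\]
The operators $e-d$, $T_\lambda-*d$ and $W$ are bounded on $L^2$ and norm continuous in $t$. Since $*d_B$ is symmetric on $\clD$ and annihilates the image of $1-\Pi$, we also have
\begin{equation}\label{eqn_T}
T_\lambda=\Pi^*(*d_B+R_Z+\lambda\tau^*\tau)\,\Pi\qquad\text{on }\clD,
\end{equation}
where $\tau^*\tau$ acts slice by slice on the neck, as $R_Z$ does.

\begin{Proposition}\label{prop_kernel}
For all $t$ and $\lambda$ we have $T_\lambda e=0$, and $W$ induces an isomorphism
\[
\ker T_\lambda/\im e\ \cong\ \ker(D_t+\lambda).
\]
\end{Proposition}

\begin{proof}
By \eqref{eqn_identities}, $\Pi e\xi$ has the form $d_A\phi+\dot\phi\,ds$ on the neck, with $\phi(s)\in\clF$, and it is $d_B$--closed on the handlebodies. So $We=0$ by \eqref{eqn_tau}, and $T_\lambda e=0$ by \eqref{eqn_neck}, \eqref{eqn_adapted} and \eqref{eqn_T}.

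Let $b\in\clD$, write $\Pi b=a+\psi\,ds$ on the neck, and put $w=Wb$. The kernel of $\Pi^*$ consists of the forms $\eta(s)\,(*\delta)\,ds$ supported on the neck. By \eqref{eqn_neck}, \eqref{eqn_tau} and \eqref{eqn_T}, the equation $T_\lambda b=0$ is therefore equivalent to
\begin{equation}\label{eqn_system}
d_B\Pi b=0\ \text{ on }Y_1\sqcup Y_2,\qquad a(s)\in C_A,\qquad \nabla a+\lambda\sigma J_Vw=d_A\psi.
\end{equation}

\emph{The map is well defined.} By Lemma \ref{lem_complex}(1) we may take a solution $b$ in $L^2_1$. Then $\Pi b$ is of class $L^2_1$ on each of the three pieces of $Y$, and its pullbacks to the two interfaces agree from both sides. Write $a=d_A\phi+\sigma w$, where $(\phi,w)\in L^2_1([0,1];\clF\oplus V)$. By \eqref{eqn_adapted},
\[
\nabla a=\sigma\dot w+(\nabla\sigma)w+d_A\dot\phi,
\]
and the last two terms lie in $I_A$. So does $d_A\psi$, because $\bar\psi=0$. Since $C_A=\sigma V\oplus I_A$, the last equation in \eqref{eqn_system} splits into
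\begin{equation}\label{eqn_split}
\dot w+\lambda J_Vw=0,\qquad d_A(\psi-\dot\phi)=(\nabla\sigma)w.
\end{equation}
The first equation in \eqref{eqn_system} and Lemma \ref{lem_tangent}(2) give $w(0)\in\ell_1(t)$ and $w(1)\in\ell_2(t)$. Hence $w\in\ker(D_t+\lambda)$.

\emph{It is injective.} If $w=0$, then $\psi=\dot\phi$ by \eqref{eqn_split}, so $\Pi b=d_B\phi$ on the neck. By Lemma \ref{lem_tangent}(2), $\phi$ extends to $\xi\in L^2_1(Y;\frg)$ with $\Pi b=d_B\xi$. As $m(\xi)=0$, we get $b=e(\xi+\chi x_b)$ from \eqref{eqn_identities}.

\emph{It is surjective.} Given $w\in\ker(D_t+\lambda)$, put $a=\sigma w$ and define $\psi(s)\in\clF$ by $d_A\psi=(\nabla\sigma)w$. By Lemma \ref{lem_tangent}(2), $a(0)$ and $a(1)$ are boundary values of smooth closed forms on the handlebodies, up to smooth exact forms, and the latter extend as exact forms. So $a+\psi\,ds$ extends to a form $b$ on $Y$ that is closed on $Y_1\sqcup Y_2$ and has matching pullbacks to the interfaces. Then $b\in\clD$, $\Pi b=b$, $Wb=w$, and \eqref{eqn_system} holds.
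\end{proof}

\subsection{From spectral flow to the Maslov index}

We can now prove the precise form of Theorem \ref{thm_intro}, which is the case $N(p_0)=N(p_1)=0$ of the following.

\begin{Theorem}\label{thm_main}
Let $B_t$ be an admissible path whose disc $u$ goes from $p_0$ to $p_1$. Then
\[
\Sf_H(K_{B_t})=\mu^H(u)+[N(p_1)]-[N(p_0)].
\]
Moreover $\ker K_{B_i}\cong\ker d_{B_i}\oplus N(p_i)$ for $i=0,1$.
\end{Theorem}

\begin{proof}
Let $\hat K_t$ be the operator $K(e,T_0)$ at time $t$, and let $P_t=0\oplus W^*W$. By Lemma \ref{lem_complex}(1) and Proposition \ref{prop_kernel},
\[
\ker(\hat K_t+\lambda P_t)\cong\chi\frg\oplus\ker(D_t+\lambda).
\]
The subspace $\chi\frg$ does not depend on $t$ or $\lambda$. Applying Lemma \ref{lem_compare} on its orthogonal complement gives
\begin{equation}\label{eqn_equal}
\Sf_H(\hat K_t)=\Sf_H(D_t).
\end{equation}

It remains to compare $\hat K_i$ with $K_B$, where $B=B_i$ and $i=0,1$. Here $Z=dX(A)$. By \eqref{eqn_equivariance} we have $R_Z\,d(\chi x)=J[\dot A,\chi x]=0$, because $A$ vanishes on $U$. Hence $\Pi^*R_Z\Pi=R_Z$, and $K_B=K(d_B,T_0)$. Also $T_0d_B=0$ by \eqref{eqn_neck} and \eqref{eqn_equivariance}. Lemma \ref{lem_complex}(2), applied to $e_c\xi=d_B(\xi-c\chi\,m(\xi))$, shows that the spectral flow from $K_B$ to $\hat K_i$ is
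\[
o_i=[\frg]-[\ker d_B].
\]

This is the class of $T_{p_i}\Orb(p_i)$. Indeed, the Lie algebra of $\Stab(p_i)$ is $\ker d_{A_1}$. For $\phi$ in this kernel, $d_{A_s}\phi$ solves the linear equation $\nabla a=0$ by \eqref{eqn_equivariance}, so it vanishes for all $s$. Then $\phi$ extends over the handlebodies as a parallel section, since $\pi_1\Sigma$ surjects onto their fundamental groups. Thus $[\ker D_i]=o_i+[N(p_i)]$. By \eqref{eqn_equal} and \eqref{eqn_shift},
\[
\Sf_H(K_{B_t})=o_0+\Sf_H(\hat K_t)-o_1=\mu^H(u)+[N(p_1)]-[N(p_0)].
\]

Finally $\im e=d_B(\ker m)$, so $\im d_B/\im e$ has class $o_i$. By Proposition \ref{prop_kernel}, $\ker T_0/\im d_B$ has class $[\ker D_i]-o_i=[N(p_i)]$. The last assertion now follows from Lemma \ref{lem_complex}(1).
\end{proof}

The Casson invariants use the spectral flow to the unperturbed operator $K^0_\theta=K(d,*d)$. Write $\Sf_H(K\to K')$ for the spectral flow from $K$ to $K'$. Note that $\theta$ is always perturbed flat, since $X_s(\theta)$ is $G$--invariant and $\frg^G=0$.

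\begin{Corollary}\label{cor_theta}
Let $Y$ be an integer homology sphere and let the perturbation be small. Let $u$ be the disc of an admissible path from a non-degenerate perturbed flat connection $B$ to $\theta$. Then, for small $\epsilon>0$,
\[
\mu^H(u)=\Sf_H(K_B\to K_\theta^0)=\Sf_H(K_B-\epsilon\to K^0_\theta)-[\ker d_B].
\]
\end{Corollary}

\begin{proof}
Since $H^1(Y;\bR)=0$, the kernel of $K_\theta$ remains equal to $\frg$ as the perturbation is scaled to zero. So $N([\theta])=0$ and $\Sf_H(K_\theta\to K^0_\theta)=0$, and the first equality follows from Theorem \ref{thm_main}. The second holds because $\ker K_B=\ker d_B$.
\end{proof}

\begin{remark}\label{rem_endpoint}
The last expression is the formula $\Sf_H-[\ker d_B]=\mu^H$ of \cite[Theorem 5.19]{Bai21}, with the zero modes at $B$ counted as negative. If they are counted as positive, as prescribed in \cite[Section 2.2]{Bai21}, the term $[\ker d_B]$ must be dropped. For instance, with that convention the printed formula would read $-[\frg]=0$ for the constant path at $\theta$. For irreducible $B$ there is no difference.
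\end{remark}

\subsection{The $\SU(3)$ Casson invariant}

Let $G=\SU(3)$, let $Y$ be an integer homology sphere, and put
\[
\cs(B)=\frac1{8\pi^2}\int_Y\Tr\Big(B\wedge dB+\frac23B\wedge B\wedge B\Big).
\]
The Boden--Herald invariant \cite[Theorem 1]{BH98} is the following sum over perturbed flat orbits, which does not depend on the small non-degenerate holonomy perturbation \cite{BH98,BZ20}:
\begin{equation}\label{eqn_BH}
\lambda_{\SU(3)}(Y)=\sum_{[B]\ \mathrm{irr}}(-1)^{\Sf(B)}
-\frac12\sum_{[B]\ \mathrm{red}}(-1)^{\Sf(B)}\big(\Sf_\perp(B)-4\cs(\hat B)+2\big).
\end{equation}
Here $\Sf(B)$ is the real spectral flow from $K^0_\theta$ to $K_B$, the number $\Sf_\perp(B)$ is its part on which $\Stab(B)\cong\U(1)$ acts nontrivially, and $\hat B$ is a flat connection close to $B$.

We have written \eqref{eqn_BH} in the convention of Section \ref{subsec_sf}, which is also that of \cite{BHK01}. Conventions for the zero mode at a reducible $B$ vary in the literature. They affect only the sign of the second sum, and that sign is fixed by invariance. In the bifurcation modeled on $c|z|^2+|z|^4$, $z\in\bC$, an irreducible orbit of sign $-(-1)^{\Sf(B)}$ disappears as $c$ increases through zero, while $\Sf_\perp(B)$ increases by $2$.

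\begin{proof}[Proof of Theorem \ref{thm_SU3}]
We may reparametrize time so that the Hamiltonian vanishes near $s=0,1$. Near $M_0$ it is the restriction of a family of invariant functions on $G^{2g}$. It is therefore of the form $h_s$ there, for annuli around the standard generators of $\pi_1(\Sigma\setminus\Delta)$. The orbits in \eqref{eqn_BH} correspond to those in the statement, and they are non-degenerate by the last assertion of Theorem \ref{thm_main}.

By Lemma \ref{lem_lift} and a gauge transformation, $u_p$ is homotopic to the disc of an admissible path from $\theta$ to a connection $B$ representing $p$. Apply Corollary \ref{cor_theta} to the reversed path. For irreducible $p$ it gives $\Sf(B)=\mu(u_p)$. For reducible $p$ it gives
\[
\Sf(B)=\mu_t(u_p)+2\mu_n(u_p),\qquad \Sf_\perp(B)=2\mu_n(u_p).
\]

The disc $\hat u_p$ is close to $u_p$, and $\Phi_s$ is close to the identity. So the construction in Lemma \ref{lem_lift} continues our path by a short segment, from $B$ to a nearby flat connection $\hat B$, giving a path $\hat B_t$ that is admissible for the zero perturbation and has disc homotopic to $\hat u_p$. Its curvature is $ds\wedge\partial_s\hat A$ on the neck and zero elsewhere. Orienting the square by $ds\wedge dt$, we obtain
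\[
\cs(\hat B)=\frac1{4\pi^2}\int_0^1\!\!\int_Y\Tr(F_{\hat B_t}\wedge\partial_t\hat B_t)\,dt
=\frac1{4\pi^2}\int_0^1\!\!\int_0^1\omega(\partial_s\hat A,\partial_t\hat A)\,ds\,dt
=\frac{\omega(\hat u_p)}{4\pi^2}.
\]
Substituting these expressions into \eqref{eqn_BH} proves the theorem.
\end{proof}

\begin{thebibliography}{BHKK01}

\bibitem[Bai21]{Bai21} S. Bai, \emph{A symplectic formula of generalized Casson invariants}, arXiv:2102.03665 (2021).

\bibitem[BZ20]{BZ20} S. Bai and B. Zhang, \emph{Equivariant Cerf theory and perturbative $\SU(n)$ Casson invariants}, arXiv:2009.01118 (2020).

\bibitem[BH98]{BH98} H. U. Boden and C. M. Herald, \emph{The $\SU(3)$ Casson invariant for integral homology $3$--spheres}, J. Differential Geom. \textbf{50} (1998), 147--206.

\bibitem[BHK01]{BHK01} H. U. Boden, C. M. Herald and P. Kirk, \emph{An integer valued $\SU(3)$ Casson invariant}, Math. Res. Lett. \textbf{8} (2001), 589--603.

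\bibitem[BHKK01]{BHKK01} H. U. Boden, C. M. Herald, P. Kirk and E. Klassen, \emph{Gauge theoretic invariants of Dehn surgeries on knots}, Geom. Topol. \textbf{5} (2001), 143--226.

\bibitem[CLM94]{CLM94} S. E. Cappell, R. Lee and E. Y. Miller, \emph{On the Maslov index}, Comm. Pure Appl. Math. \textbf{47} (1994), 121--186.

\bibitem[DFL21]{DFL21} A. Daemi, K. Fukaya and M. Lipyanskiy, \emph{Lagrangians, $\mathrm{SO}(3)$--instantons and the Atiyah--Floer conjecture}, arXiv:2109.07032 (2021).

\bibitem[DS94]{DS94} S. Dostoglou and D. A. Salamon, \emph{Cauchy--Riemann operators, self-duality, and the spectral flow}, First European Congress of Mathematics, Vol. I, Progr. Math. 119, Birkh\"auser, 1994, 511--545.

\bibitem[Dun13]{Dun13} D. L. Duncan, \emph{An index relation for the quilted Atiyah--Floer conjecture}, arXiv:1311.4004 (2013).

\bibitem[Hue95]{Hue95} J. Huebschmann, \emph{Symplectic and Poisson structures of certain moduli spaces. I}, Duke Math. J. \textbf{80} (1995), 737--756.

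\bibitem[IJW19]{IJW19} M. Izydorek, J. Janczewska and N. Waterstraat, \emph{The Maslov index and the spectral flow---revisited}, Fixed Point Theory Appl. (2019), article 5.

\bibitem[Jef94]{Jef94} L. C. Jeffrey, \emph{Extended moduli spaces of flat connections on Riemann surfaces}, Math. Ann. \textbf{298} (1994), 667--692.

\bibitem[Kat50]{Kat50} T. Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

\bibitem[KM11]{KM11} P. B. Kronheimer and T. S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011), 835--918.

\bibitem[Ler05]{Ler05} E. Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. \textbf{51} (2005), 117--127.

\bibitem[MW12]{MW12} C. Manolescu and C. Woodward, \emph{Floer homology on the extended moduli space}, Perspectives in Analysis, Geometry, and Topology, Birkh\"auser/Springer, 2012, 283--329.

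\bibitem[Nic95]{Nic95} L. I. Nicolaescu, \emph{The Maslov index, the spectral flow, and decompositions of manifolds}, Duke Math. J. \textbf{80} (1995), 485--533.

\bibitem[SL91]{SL91} R. Sjamaar and E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. \textbf{134} (1991), 375--422.

\bibitem[Tau90]{Tau90} C. H. Taubes, \emph{Casson's invariant and gauge theory}, J. Differential Geom. \textbf{31} (1990), 547--599.

\bibitem[Vit24]{Vit24} H. Vit\'orio, \emph{The spectral flow of a restriction to a subspace and the Maslov indices in a symplectic reduction}, arXiv:2410.06930 (2024).

\bibitem[Wal92]{Wal92} K. Walker, \emph{An extension of Casson's invariant}, Ann. of Math. Stud. 126, Princeton University Press, 1992.

\end{thebibliography}

\end{document}
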